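\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cx}{\mathbb{C}}
\newcommand{\lara}[1]{\langle #1\rangle}
\newcommand{\esp}{\mathrm{e}}
\newcommand{\irm}{\mathrm{i}}
\DeclareMathOperator{\supp}{supp}

\title[A direct energy for systems with H\"older characteristics]
{On a direct energy for hyperbolic systems with H\"older characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This note gives a short proof of the Gevrey well-posedness theorem of
Garetto and Ruzhansky for weakly hyperbolic systems with time dependent
coefficients and H\"older eigenvalues. The energy is made of the partial
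products of the matrices $A-\mu_jI$, where $A$ is the matrix of the system
and the $\mu_j$ are time averages of its eigenvalues. It is estimated by the
product rule and the Cayley--Hamilton theorem, with no reduction to
Sylvester form and no diagonalisation. The proof also shows that the uniform
condition on the eigenvalues in the original theorem can be dropped, and
that Lipschitz principal coefficients suffice.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the Cauchy problem
\begin{equation}\label{CP}
\begin{split}
D_tu&=A(t,D_x)u+B(t)u,\qquad (t,x)\in[0,T]\times\R^n,\\
u(0,\cdot)&=g_0.
\end{split}
\end{equation}
Here $D=-\irm\partial$, the unknown takes values in $\Cx^m$, $A$ and $B$ are
$m\times m$ matrices, and the entries of $A(t,\xi)$ are polynomials of degree
at most one in $\xi$. The eigenvalues $\lambda_1,\dots,\lambda_m$ of
$A(t,\xi)$, repeated according to multiplicity, are supposed to be real and of
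class $C^\alpha$ in time, with $0<\alpha\le1$. As in \cite[(2.1)]{GR12} and
\cite{GR17}, this is understood uniformly in $\xi$: writing
$\lara{\xi}=(1+|\xi|^2)^{1/2}$, we have
\begin{equation}\label{Holder}
|\lambda_j(t,\xi)-\lambda_j(r,\xi)|\le c\lara{\xi}\,|t-r|^\alpha,
\qquad t,r\in[0,T],\ \xi\in\R^n.
\end{equation}

When eigenvalues meet, \eqref{CP} can be ill-posed in $C^\infty$, and one
turns to the Gevrey classes $\gamma^s$. For smooth coefficients, the range
$s<1+\frac1{m-1}$ goes back to Bronshtein \cite{Bro80}. Scalar equations with
coefficients that are H\"older in time were studied in
\cite{CDGS79,CJS83,OT86}. For systems with $C^\kappa$ coefficients,
$0<\kappa\le1$, the range $s<1+\frac{\kappa}{m}$ was obtained by D'Ancona,
Kinoshita and Spagnolo \cite{DKS04} when $m\le3$, and by Yuzawa \cite{Yuz05}
and Kajitani and Yuzawa \cite{KY06} in general.

Building on the scalar results of \cite{CK02,GR12}, Garetto and Ruzhansky
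\cite[Theorem~1.1]{GR17} proved that \eqref{CP} is well-posed for
$1\le s<1+\min\{\alpha,\frac1{m-1}\}$, provided that $A$ and $B$ are of class
$C^{m-1}$ and that the eigenvalues have the uniform property
\begin{equation}\label{uniform}
|\lambda_i(t,\xi)-\lambda_j(t,\xi)|\le
c\,|\lambda_k(t,\xi)-\lambda_{k-1}(t,\xi)|\qquad\text{for all }i,j,k,t,\xi.
\end{equation}
Their proof uses the cofactor operator to pass to an $m^2\times m^2$
pseudodifferential system in block Sylvester form. The eigenvalues are then
regularised and separated, the system is conjugated by a block Vandermonde
matrix, and four estimates are imported from \cite{GR12}. The return to
\eqref{CP} relies on the existence theory of \cite{Yuz05,KY06}, and the case
$s=1$ on \cite{Jan84,Kaj86}.

\medskip
The idea of the present proof is to work with the given matrix. If $v$ is the
Fourier transform of $u$, our energy is
\[
E=\sum_{S\subsetneq\{1,\dots,m\}}
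\Bigl|\Bigl(\prod_{j\in S}\frac{A-\mu_jI}{h}\Bigr)v\Bigr|^2,
\]
where $h$ is a power of $\lara{\xi}$ and $\mu_j$ is the mean of $\lambda_j$
over a time interval of length $1/h$. Up to harmless terms, differentiating
one of these vectors either deletes a factor or adds one. The only product
missing from $E$ is the full one, and the Cayley--Hamilton theorem expresses
it through the others. This gives $|E'|\le ChE$ at once.

The ingredients have a history. Regularising in time on a scale that depends
on the frequency is due to Colombini, De Giorgi and Spagnolo \cite{CDGS79},
and is applied to the characteristic roots in \cite{OT86,CK02,GR12}. For
scalar equations, partial products of the factors of the characteristic
polynomial occur in Peyser's energy inequalities \cite{Pey63}, and a weighted
sum of their squares is the quasi-symmetriser of D'Ancona and Spagnolo
\cite{DS98}. Our $E$ is an analogue of that quadratic form for a matrix which
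is not of Sylvester type. For a constant matrix, a chain of products closed by
the Cayley--Hamilton theorem is Putzer's method \cite{Put66}. The closest
precedent for systems is \cite{DKS04}, where energies built from polynomials
in the system matrix are used for $m=2,3$. The cofactor reduction is also
avoided by Colombini, Nishitani and Rauch \cite{CNR19}, whose Lyapunov
symmetriser allows dependence on $x$ but gives in general a smaller Gevrey
index.

\medskip
To state the result, recall that a smooth function $f$ belongs to
$\gamma^s(\R^n)$, $s\ge1$, if each compact set $K$ admits a constant $C_K$ with
\begin{equation}\label{Gevrey}
|\partial^\beta f(x)|\le C_K^{|\beta|+1}(\beta!)^s,
\qquad x\in K,\ \beta\in\mathbb N_0^n.
\end{equation}
A subscript $c$ will indicate compact support, and $\frac10=+\infty$.

\begin{theorem}\label{thm1}
Let the coefficients of $A$ and $B$ be continuous on $[0,T]$, and if $m\ge2$
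let those of $A$ be Lipschitz. Suppose that the eigenvalues of $A(t,\xi)$ are
real and satisfy \eqref{Holder}. If
\[
1\le s<\sigma:=1+\min\Bigl\{\alpha,\frac1{m-1}\Bigr\},
\]
then for every $g_0\in\gamma^s(\R^n)^m$ there is exactly one solution
$u\in C^1([0,T],\gamma^s(\R^n)^m)$ of \eqref{CP}.
\end{theorem}

This contains \cite[Theorem~1.1]{GR17}: coefficients of class $C^{m-1}$ meet
our assumptions, and \eqref{uniform} is not required. The proof treats
analytic data and data without compact support together with the other cases.
It uses no earlier result on hyperbolic equations, only two textbook facts on
the Fourier transform, which are stated in Subsection~\ref{sec:conclusion}.

The ultradistributional result \cite[Theorem~1.2]{GR17} extends in the same
way. Let $\gamma^{(s)}(\R^n)$ be the Beurling class, in which the right-hand
side of \eqref{Gevrey} is replaced by
$C_{K,\varepsilon}\,\varepsilon^{|\beta|}(\beta!)^s$ for every
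$\varepsilon>0$. Let $\mathcal E'_{(s)}$ and $\mathcal D'_{(s)}$ be the duals
of $\gamma^{(s)}$ and $\gamma^{(s)}_c$.

\begin{theorem}\label{thm2}
Let $A$, $B$ and $\sigma$ be as in Theorem~\ref{thm1}, and let $1<s\le\sigma$.
For every $g_0\in\mathcal E'_{(s)}(\R^n)^m$ there is exactly one solution
$u\in C^1([0,T],\mathcal D'_{(s)}(\R^n)^m)$ of \eqref{CP}.
\end{theorem}

\section{Proof of Theorem \ref{thm1}}

Throughout, $C$ denotes constants that are independent of the time variables
and of the frequency, and $\|\cdot\|$ is the operator norm.

\subsection{Reduction to an ordinary differential equation}

The Fourier transform in $x$ turns the system into
\begin{equation}\label{ODE}
v'=\irm\bigl(A(t,\xi)+B(t)\bigr)v.
\end{equation}
For $t,r\in[0,T]$, let $\Phi(t,r,\xi)$ be the matrix that maps $v(r)$ to
$v(t)$. Its Picard series shows that it is an entire function of the
frequency and that, for some $R>0$,
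\begin{equation}\label{type}
\|\Phi(t,r,\zeta)\|\le C\esp^{R|\zeta|},\qquad\zeta\in\Cx^n.
\end{equation}
The theorem will follow from a better bound at real frequencies.

\begin{proposition}\label{prop}
With $A$, $B$ and $\sigma$ as in Theorem~\ref{thm1},
\[
\|\Phi(t,r,\xi)\|\le C\esp^{C\lara{\xi}^{1/\sigma}},
\qquad t,r\in[0,T],\ \xi\in\R^n.
\]
\end{proposition}

\subsection{Energy estimates}

We prove Proposition~\ref{prop}. Fix $\xi\in\R^n$, omit it from the notation,
and let $v$ solve \eqref{ODE}. Put $a=\sigma-1$ and
$h=\lara{\xi}^{1/\sigma}\ge1$, so that
\[
\lara{\xi}=h^{1+a},\qquad a\le\alpha,\qquad a(m-1)\le1.
\]

\subsubsection{The energy}
Set $\lambda_j(t)=\lambda_j(T)$ for $t>T$, and define
\[
\mu_j(t)=h\int_t^{t+1/h}\lambda_j(\tau)\,d\tau,\qquad
Q_j(t)=\frac{A(t)-\mu_j(t)I}{h}.
\]
The $\mu_j$ are real, and $\mu_j'(t)=h(\lambda_j(t+1/h)-\lambda_j(t))$. Since
$\lara{\xi}h^{-\alpha}\le h$, the H\"older condition \eqref{Holder} gives
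\begin{equation}\label{mu}
|\mu_j-\lambda_j|\le ch,\qquad |\mu_j'|\le ch^2.
\end{equation}
We have $|\lambda_j|\le\|A\|\le C\lara{\xi}$, so $\|Q_j\|\le Ch^a$. If
$m\ge2$, then also $\|h^{-1}A'\|\le Ch^a$ almost everywhere; if $m=1$, the
derivative $A'$ will not occur. As $a(m-1)\le1$,
\begin{equation}\label{products}
\begin{gathered}
\text{any product of at most $m-1$ of the matrices}\\
\text{$Q_1,\dots,Q_m,\ h^{-1}A'$ has norm at most $Ch$.}
\end{gathered}
\end{equation}

The matrices $Q_1(t),\dots,Q_m(t)$ commute. For $S\subseteq J=\{1,\dots,m\}$
let $Q_S=\prod_{j\in S}Q_j$, with $Q_\emptyset=I$, and put
\[
w_S=Q_Sv,\qquad E=\sum_{S\subsetneq J}|w_S|^2.
\]
The function $E$ is Lipschitz in $t$. From $w_\emptyset=v$ and
\eqref{products} we get
\begin{equation}\label{equiv}
|v|^2\le E\le Ch^2|v|^2.
\end{equation}

\subsubsection{The full product}
By the Cayley--Hamilton theorem,
\[
0=\prod_{j\in J}\frac{A-\lambda_jI}{h}
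=\prod_{j\in J}\Bigl(Q_j+\frac{\mu_j-\lambda_j}{h}I\Bigr)
=Q_J+\sum_{S\subsetneq J}
\Bigl(\prod_{j\notin S}\frac{\mu_j-\lambda_j}{h}\Bigr)Q_S.
\]
The scalar coefficients in the last sum are bounded, by \eqref{mu}. Applying
the identity to $v$, we find that
\begin{equation}\label{all}
|w_S|\le C\sqrt E\qquad\text{for every $S\subseteq J$, including $S=J$.}
\end{equation}

\subsubsection{The derivative of the energy}
Let $S\subsetneq J$. Since $Q_j'=h^{-1}A'-h^{-1}\mu_j'I$, the product rule
gives, almost everywhere,
\[
Q_S'=G_S-\sum_{j\in S}\frac{\mu_j'}{h}\,Q_{S\setminus\{j\}},
\]
where $G_S$ is the sum of the $|S|$ products obtained by writing the factors
of $Q_S$ in a fixed order and replacing one of them by $h^{-1}A'$. Choose any
$k\in J\setminus S$. Inserting $A=\mu_kI+hQ_k$ in \eqref{ODE}, we obtain
\begin{equation}\label{key}
w_S'-\irm\mu_kw_S
=\irm h\,w_{S\cup\{k\}}
-\sum_{j\in S}\frac{\mu_j'}{h}\,w_{S\setminus\{j\}}
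+(G_S+\irm Q_SB)v.
\end{equation}
By \eqref{mu}, \eqref{products} and \eqref{all}, each term on the right has
norm at most $Ch\sqrt E$. Because $\mu_k$ is real,
\[
\bigl|\partial_t|w_S|^2\bigr|
=2\bigl|\operatorname{Re}(w_S'-\irm\mu_kw_S,\,w_S)\bigr|\le ChE.
\]
Summing over $S$ yields $|E'|\le ChE$. Hence $E(t)\le\esp^{CTh}E(r)$ for all
$t,r\in[0,T]$, and \eqref{equiv} gives $|v(t)|\le Ch\,\esp^{CTh}|v(r)|$.
Proposition~\ref{prop} is proved.\qed

\subsection{Conclusion of the proof of Theorem \ref{thm1}}
\label{sec:conclusion}

What remains is a standard argument, which we give in full. Fix $\theta$ with
$s<\theta<\sigma$. Since $\theta>1$, there are cut-off functions and partitions
of unity in $\gamma^\theta_c$. We use the following two facts.

\begin{itemize}
\item[(F1)] If $\phi$ is supported in a compact set $K$ and satisfies
\eqref{Gevrey} with $\theta$ in place of $s$, then
$|\widehat\phi(\xi)|\le C\esp^{-\delta\lara{\xi}^{1/\theta}}$, where
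$C,\delta>0$ depend only on $K$, $C_K$ and $\theta$. This follows by
optimising over $\beta$ in
$|\xi^\beta\widehat\phi(\xi)|\le|K|\,C_K^{|\beta|+1}(\beta!)^\theta$; see
\cite[Theorem~1.6.1]{Rod93}.
\item[(F2)] (Paley--Wiener.) An entire function that is square integrable on
$\R^n$ and bounded by $C\esp^{\rho|\zeta|}$ on $\Cx^n$ is the Fourier
transform of a function supported in $\{|x|\le\rho\}$; see
\cite[Chapter~III, Theorem~4.9]{SW71}.
\end{itemize}

\subsubsection{Data with compact support}
For $\phi\in\gamma^\theta_c(\R^n)^m$ put
\begin{equation}\label{U}
U(t,r)\phi(x)=(2\pi)^{-n}\int_{\R^n}
\esp^{\irm x\cdot\xi}\,\Phi(t,r,\xi)\widehat\phi(\xi)\,d\xi.
\end{equation}
By \eqref{ODE}, the bound of Proposition~\ref{prop} holds for $\partial_t\Phi$
too, with a larger $C$. Since $1/\sigma<1/\theta$, (F1) allows us to
differentiate under the integral sign, once in $t$ and any number of times in
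$x$. Thus $U(t,r)\phi$ solves the system and equals $\phi$ at $t=r$, and
$U(t,r)$ commutes with derivatives in $x$.

If $\phi$ is supported in a ball of radius $\rho$, then \eqref{type} and (F2)
show, after a translation, that $U(t,r)\phi$ is supported in the concentric
ball of radius $\rho+R$. Splitting a general $\phi$ into finitely many pieces
with arbitrarily small supports, we deduce that
\begin{equation}\label{speed}
\supp U(t,r)\phi\subseteq\supp\phi+\{|x|\le R\}.
\end{equation}

\subsubsection{Existence}
Let $g_0\in\gamma^s(\R^n)^m$. Given $N>0$, choose $\chi\in\gamma_c^\theta$
equal to $1$ on $\{|x|\le N+R\}$, and define
\[
u(t,x)=U(t,0)(\chi g_0)(x)\qquad\text{for }|x|<N.
\]
By \eqref{speed}, this value does not depend on $N$ or $\chi$. So $u$ is a
solution of \eqref{CP} on all of $[0,T]\times\R^n$.

It remains to check its regularity. As
$(\beta+\nu)!\le2^{|\beta|+|\nu|}\beta!\,\nu!$, there is $L>0$ such that
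\[
|\partial^{\beta+\nu}g_0|\le L^{|\beta|+|\nu|+1}(\beta!)^\theta(\nu!)^s
\quad\text{on }\supp\chi,\qquad\beta,\nu\in\mathbb N_0^n.
\]
By the Leibniz rule, (F1) therefore applies to all the functions
\[
\phi_\nu=\frac{\chi\,\partial^\nu g_0}{L^{|\nu|}(\nu!)^s}
\]
with the same $C$ and $\delta$. Moreover,
$\partial^\nu(\chi g_0)=\chi\,\partial^\nu g_0$ on $\{|x|<N+R\}$, so
\eqref{speed} gives
\[
\frac{\partial_x^\nu u(t,x)}{L^{|\nu|}(\nu!)^s}=U(t,0)\phi_\nu(x),
\qquad|x|<N.
\]
By dominated convergence, the map
$t\mapsto\Phi(t,0,\xi)\esp^{-\delta\lara{\xi}^{1/\theta}}$ is $C^1$ with
values in $L^1(\R^n_\xi)$. In view of \eqref{U}, the right-hand side above is
thus bounded and $C^1$ in $t$, uniformly in $x$ and $\nu$. Since $N$ is
arbitrary, $u\in C^1([0,T],\gamma^s(\R^n)^m)$. The case $s=1$ is included.

\subsubsection{Uniqueness}
We use Holmgren's duality argument. Let $u$ be a solution with $g_0=0$, and
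take $r\in[0,T]$ and $\psi\in\gamma_c^\theta(\R^n)^m$. The adjoint system,
with symbol $A(t,\xi)^*+B(t)^*$, satisfies our hypotheses, because $A^*$ has
the same real eigenvalues as $A$. By \eqref{U} and \eqref{speed} it has a
solution $z$ with $z(r)=\psi$, supported in a fixed compact subset of $\R^n$.
With $P=A(t,D_x)+B(t)$, integration by parts gives
\[
\partial_t(u,z)_{L^2}=(\irm Pu,z)_{L^2}+(u,\irm P^*z)_{L^2}=0.
\]
Hence $(u(r),\psi)_{L^2}=(u(0),z(0))_{L^2}=0$. As $r$ and $\psi$ are
arbitrary, $u=0$. This completes the proof of Theorem~\ref{thm1}.\qed

\begin{remark}
In \cite{GR17}, the time derivative of a Vandermonde matrix is multiplied by
the inverse of that matrix. This produces quotients of differences of
eigenvalues, and \eqref{uniform} serves to bound them. In \eqref{key} there is
no such division, because every product obtained by deleting a factor is
already part of the energy. The origin of the Gevrey index is also visible:
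$a\le\alpha$ is used only in \eqref{mu}, and $a\le\frac1{m-1}$ only in
\eqref{products}.
\end{remark}

\begin{remark}[Proof of Theorem~\ref{thm2}]
We use the Beurling counterpart of (F1); see \cite{Kom73}. A function $\psi$
supported in a given closed ball belongs to $\gamma^{(s)}$ if and only if the
norms $\sup_\xi\esp^{\delta\lara{\xi}^{1/s}}|\widehat\psi(\xi)|$, $\delta>0$,
are all finite, and these norms define the topology on the space of such
functions. Also, $|\widehat{g_0}(\xi)|\le C\esp^{C\lara{\xi}^{1/s}}$ when
$g_0\in\mathcal E'_{(s)}$.

Since $s\le\sigma$, Proposition~\ref{prop} bounds $\Phi$ and $\partial_t\Phi$
by $C\esp^{C\lara{\xi}^{1/s}}$. By dominated convergence, the formula
\[
(u(t),\psi)=(2\pi)^{-n}\int_{\R^n}
\bigl(\Phi(t,0,\xi)\widehat{g_0}(\xi),\widehat\psi(\xi)\bigr)\,d\xi,
\qquad\psi\in\gamma_c^{(s)}(\R^n)^m,
\]
then defines a solution in $C^1([0,T],\mathcal D'_{(s)}(\R^n)^m)$. The same
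bounds for the adjoint system, together with \eqref{type} and (F2), show that
its solution $z$ with $z(r)=\psi\in\gamma^{(s)}_c(\R^n)^m$ is supported in a
fixed ball and lies in $C^1([0,T],\gamma_c^{(s)}(\R^n)^m)$. The duality
argument above therefore gives uniqueness here as well.
\end{remark}

\end{document}
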